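\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{defn}{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Chains and shadows in $t$-intersecting families -- after Katona and Milner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large can a $t$-intersecting family $\cF\subset 2^{[n]}$ with no chain of $k+1$ sets be? The theorems of Milner and Katona answer this for $k=1$ and $k>n$. For $n+t$ even, Frankl conjectured that $k$ consecutive layers are optimal. We prove his conjecture for all $n,t,k$.

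For $n+t$ odd we determine the maximum for all $t,k$ and $n\ge n_0(t,k)$. The answer shows that a conjecture of Balogh, Linz and Patk\'os is true if $(t-1)(k-1)\le 1$ and false otherwise.

The odd case leads to the problem of minimizing the shadow of a $t$-intersecting uniform family of given size. In the whole range of Katona's intersecting shadow theorem, and for every size of the ground set, we find the lower convex envelope of this minimum. Its vertices come from the Frankl families.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{family} is a collection of subsets of $[n]:=\{1,\ldots,n\}$. We write $\binom{[n]}i$ for the collection of all $i$-element subsets and $\cF^{(i)}:=\cF\cap\binom{[n]}i$ for the $i$-th \emph{layer} of $\cF$. We put $\binom ni=0$ unless $0\le i\le n$.

\begin{defn}
A family $\cF$ is \emph{$t$-intersecting} if $|F\cap F'|\ge t$ for all $F,F'\in\cF$. It is \emph{$k$-Sperner} if it has no $k+1$ members $F_0\subsetneq\ldots\subsetneq F_k$. For $n\ge t\ge1$ and $k\ge 1$, let $f(n,t,k)$ be the largest size of a family with both properties.
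\end{defn}

The largest $k$-Sperner families were found by Erd\H os \cite{E}, and the largest $t$-intersecting families by Katona \cite{Ka}. The first result that combines the two conditions is the following.

\begin{thm*}[Milner \cite{M}]
We have $f(n,t,1)=\binom n{\lceil (n+t)/2\rceil}$.
\end{thm*}

The case $t=1$ was settled by Frankl \cite{F90}, see also \cite{G}. In general the answer depends on the parity of $n+t$.

\medskip\noindent\textbf{Example.} Let $n+t=2m$. Any two sets of size at least $m$ share $t$ elements. Hence the layers $m,\ldots,m+k-1$ form a $t$-intersecting $k$-Sperner family.

\begin{conj}[Frankl \cite{F21}]\label{c1}
If $n+t$ is even, then this example is optimal.
\end{conj}

Frankl confirmed this for $t$ very close to $n$. Balogh, Linz and Patk\'os \cite{BLP} proved it for fixed $t,k$ and sufficiently large $n$. Our first result removes all restrictions.

\begin{thm}\label{t1}
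If $n\ge t\ge 1$, $k\ge1$ and $n+t=2m$, then
$$f(n,t,k)=\sum_{i=m}^{m+k-1}\binom ni .$$
\end{thm}

Next, let $n+t=2m+1$. Now only a part of layer $m$ can be used. For $0\le r\le m-t$ put
\begin{align}
\cK_r&:=\{X\subset[n]:|X\cap[t+2r]|\ge t+r\},\label{K}\\
\cB_r&:=\cK_r^{(m)}\cup\{X\subset [n]:m<|X|<m+k\}\cup\Bigl(\tbinom{[n]}{m+k}\setminus\cK_r\Bigr).\notag
\end{align}
The family $\cK_r$ is $t$-intersecting and closed under taking supersets. It follows that $\cB_r$ is $t$-intersecting and $k$-Sperner.

\begin{conj}[Balogh, Linz and Patk\'os \cite{BLP}]\label{c2}
If $n+t$ is odd and $n$ is large in terms of $t$ and $k$, then $f(n,t,k)=|\cB_0|$.
\end{conj}

We determine $f(n,t,k)$ in this range.

\begin{thm}\label{t2}
Fix $t,k\ge1$ and put $r^*:=\lfloor (t-1)(k-1)/2\rfloor$. If $n\ge n_0(t,k)$ and $n+t$ is odd, then
$$f(n,t,k)=|\cB_{r^*}|.$$
Moreover, $|\cB_{r^*}|>|\cB_0|$ whenever $r^*\ge1$.
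\end{thm}

Thus Conjecture~\ref{c2} holds exactly when $(t-1)(k-1)\le1$.

\subsection{Shadows of intersecting families}

For $\cH\subset\binom{[n]}a$, let $\partial^k\cH$ consist of the $(a-k)$-sets contained in a member of $\cH$. Let $\nabla^k\cH$ consist of the $(a+k)$-subsets of $[n]$ that contain a member of $\cH$. We omit the superscript when $k=1$.

\begin{thm*}[Katona \cite{Ka}]
If $0\le k\le d\le a$ and $\cH\subset\binom{[n]}a$ is $d$-intersecting, then
\begin{equation}\label{kat}
|\partial^k\cH|\ge|\cH|\cdot\binom{2a-d}{a-k}\Big/\binom{2a-d}a\ge|\cH|.
\end{equation}
\end{thm*}

The first inequality is sharp for $\cH=\binom{[2a-d]}a$, and it is a long-standing problem to find the right bound for larger families. Frankl \cite{F91} and Frankl and Katona \cite{FKa} improved the ratio in \eqref{kat} under lower bounds on $|\cH|$. Ahlswede, Aydinian and Khachatrian \cite{AAK} and Liu and Mubayi \cite{LM} found the exact minimum in ranges where $|\cH|$ is large in terms of $a$.

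For $n>2a-d$, consider the \emph{Frankl families}
$$\cA_i:=\Bigl\{A\in\tbinom{[n]}a:|A\cap[d+2i]|\ge d+i\Bigr\},\qquad 0\le i\le a-d,$$
and put $\cA_{a-d+1}:=\emptyset$. Let $i_0$ be the largest index for which $|\cA_i|$ is maximal. The Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK} states that no $d$-intersecting subfamily of $\binom{[n]}a$ is larger than $\cA_{i_0}$. We show that each of the smaller families $\cA_{i_0+1},\ldots,\cA_{a-d}$ is extremal as well, namely for the shadow.

\begin{thm}\label{t3}
Let $1\le k\le d\le a$, $n>2a-d$ and $i_0\le i\le a-d$. Suppose that $\cH\subset\binom{[n]}a$ is $d$-intersecting and $|\cH|=\lambda|\cA_i|+(1-\lambda)|\cA_{i+1}|$ for a real $\lambda$. Then
$$|\partial^k\cH|\ge\lambda|\partial^k\cA_i|+(1-\lambda)|\partial^k\cA_{i+1}|.$$
In particular, $|\cH|\ge|\cA_i|$ implies $|\partial^k\cH|\ge|\partial^k\cA_i|$.
\end{thm}

For $i=a-d$ this is Katona's inequality. Taken together, these inequalities describe the lower convex envelope of all possible pairs $(|\cH|,|\partial^k\cH|)$.

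Our first step resembles the averaging argument of Frankl and Kupavskii \cite{FK} for cross-dependent families. They choose random chains, weight the sets by the sizes of their layers, prove an inequality for each outcome and take expectations. In Section~\ref{s2} we average over chains spanning $k+1$ layers. This proves Theorem~\ref{t1} and reduces the odd case to a question about shadows in one layer. For that question we use the exchange operations of the generating set method of Ahlswede and Khachatrian \cite{AK}; see \cite{BE,Fi} for versions with nonnegative weights. Our weights have both signs. We also perform exchanges that lose weight, and we sum the losses.

We close this section with some standard tools. An \emph{up-set} is a family closed under taking supersets. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$. For $x<y$, the \emph{shift} $S_{x,y}$ replaces a member $X$ of a family by $X-y+x$, provided that $y\in X$, $x\notin X$ and the new set is not already a member. A family is \emph{shifted} if no shift changes it. Shifts preserve the sizes of the layers, inclusions between families, and the properties of being an up-set and of being $t$-intersecting (cf.\ \cite{F87}). Consequently,
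\begin{equation}\label{contr}
|\cE\setminus S_{x,y}(\cV)|\le|\cE\setminus\cV|\qquad\text{for any shifted $\cE$ and any $\cV$.}
\end{equation}
We also use the \emph{local LYM inequality}: passing from a uniform family to $\partial$ or $\nabla$ of it does not decrease its density in the layer.

\section{Proof of Theorem~\ref{t1}}\label{s2}

The following lemma is a weighted form of an inequality from the theory of Greene and Kleitman \cite{GK}; compare Gansner \cite{Ga}.

\begin{lem}\label{l4}
Let $\cF\subset\cU$, where $\cF$ is $k$-Sperner. Give nonnegative weights to the chains $X_0\subsetneq\ldots\subsetneq X_k$ in $\cU$. Assume that, for every $p$ and $X$, the chains with $X_p=X$ have total weight at most $1$. Then the total weight of all chains is at most $|\cU\setminus\cF|$.
\end{lem}

\begin{proof}
Let $h(X)\le k$ be the largest number of sets in a chain of members of $\cF$ that are subsets of $X$. Given a chain $X_0\subsetneq\ldots\subsetneq X_k$, take the smallest $p$ with $h(X_p)\le p$. If $p=0$, then $h(X_0)=0$ and $X_0\notin\cF$. If $p>0$, then $h(X_{p-1})\ge p$, which forces $h(X_p)=p$ and $X_p\notin\cF$. In both cases we charge the weight of the chain to $X_p$. A set $X\in\cU\setminus\cF$ is charged only by chains that have $X$ in position $h(X)$, so it receives at most $1$.
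\end{proof}

Let $\cF$ be $t$-intersecting and $k$-Sperner. The up-set $\cU$ generated by $\cF$ is $t$-intersecting. Put $u_i:=|\cU^{(i)}|$.

For each $i\le n-k$, choose uniformly at random a chain $X_0\subset\ldots\subset X_k$ with $|X_p|=i+p$. If $X_0\in\cU$, then the chain lies in $\cU$, and we give it the weight
$$\min\Bigl\{\binom ni,\binom n{i+k}\Bigr\}\cdot(\text{its probability}).$$
Each $X_p$ is uniformly distributed in its layer, and that layer is at least as large as the minimum above. Chains with different $i$ have sets of different sizes in position $p$. Hence Lemma~\ref{l4} applies and yields
\begin{equation}\label{avg}
|\cF|\le\sum_{i=0}^n\delta_iu_i,\qquad\text{where}\quad\delta_i:=\max\Bigl\{0,\,1-\binom n{i+k}\Big/\binom ni\Bigr\}.
\end{equation}
Note that $\delta_i$ is nondecreasing in $i$.

We pair the layers as in \cite{Ka}. Let $i+i'=n+t-1$ and $i<i'\le n$. The complement of a set in $\partial^{t-1}\cU^{(i)}$ has size $i'$ and meets some member of $\cU$ in only $t-1$ elements, so it is not in $\cU$. By \eqref{kat} we get $u_i+u_{i'}\le\binom n{i'}$. (This is trivial for $i<t$, when $u_i=0$.) Since $i'>n/2$, we conclude that
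\begin{equation}\label{pair}
\delta_iu_i+\delta_{i'}u_{i'}\le\delta_{i'}\binom n{i'}=\binom n{i'}-\binom n{i'+k}.
\end{equation}
If $n+t=2m$, then the pairs with $m\le i'\le n$ cover all nonempty layers of $\cU$. The sum of the right hand sides of \eqref{pair} telescopes to $\sum_{i=m}^{m+k-1}\binom ni$. This proves Theorem~\ref{t1}. \qed

\medskip
If $n+t=2m+1$, then layer $m$ has no partner, and there the uniform distribution on chains is wasteful. We replace it using the following result.

\begin{thm*}[Lehman and Ron \cite{LR}]
Let $\mathcal X\subset\binom{[n]}m$ and $\mathcal Y\subset\binom{[n]}{m+k}$ admit a bijection $\phi:\mathcal X\to\mathcal Y$ with $X\subset\phi(X)$ for all $X$. Then there are $|\mathcal X|$ pairwise disjoint chains of $k+1$ sets, each starting in $\mathcal X$ and ending in $\mathcal Y$.
\end{thm*}

\begin{prop}\label{p5}
If $n>t\ge1$, $k\ge1$ and $n+t=2m+1$, then
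$$f(n,t,k)=\sum_{i=m+1}^{m+k}\binom ni+\max\Bigl\{|\cE|-|\nabla^k\cE|:\ \cE\subset\tbinom{[n]}m\text{ is $t$-intersecting}\Bigr\}.$$
\end{prop}

\begin{proof}
For the lower bound, take $\cE$ together with all sets of sizes $m+1,\ldots,m+k$ that are not in $\nabla^k\cE$.

For the upper bound, let $b$ be the maximum of $|\cE|-|\nabla^k\cE|$ over $\cE\subset\cU^{(m)}$. By the defect form of Hall's theorem, $u_m-b$ members of $\cU^{(m)}$ can be matched to distinct supersets of size $m+k$. The Lehman--Ron theorem gives $u_m-b$ disjoint chains in $\cU$ from layer $m$ to layer $m+k$. Use these chains, each with weight $1$, in place of the random chain for $i=m$. Then \eqref{avg} holds with $b$ in place of $\delta_mu_m$. It remains to sum \eqref{pair} over $m<i'\le n$.
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s3}

We work with upper shadows. Fix integers $1\le t\le m$ and $k\ge1$ with $d:=n-2m+t\ge1$, and a real $\gamma\ge0$. The condition $k\le d$ is needed only at the very end of the section. For a family $\cU$ put
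$$\Phi(\cU):=|\cU^{(m)}|-\gamma|\cU^{(m+k)}|.$$
We say that $\cU$ \emph{depends on $[e]$} if the membership of $X$ in $\cU$ is determined by the \emph{trace} $X\cap[e]$. An \emph{$e$-family} is a shifted $t$-intersecting up-set that depends on $[e]$. Any $t$-intersecting up-set that depends on $[e]$ becomes an $e$-family after suitable shifts inside $[e]$, and these do not change $\Phi$.

Given $e$, we write $N:=n-e$. The sets with a given trace of size $m-j$ contribute
$$\omega(j):=\binom Nj-\gamma\binom N{j+k}$$
to $\Phi$. For $0\le j\le N$ we have $\omega(j)=\theta(j)\binom Nj$, where
$$\theta(j):=1-\gamma R(j),\qquad R(j):=\binom N{j+k}\Big/\binom Nj .$$
The function $\theta$ is nondecreasing. Therefore,
\begin{equation}\label{om}
\omega(j)>0\quad\text{implies}\quad 0\le j\le N\ \text{ and }\ \omega(j+1)\ge\frac{N-j}{j+1}\,\omega(j)\ge0.
\end{equation}

\subsection{The Frankl families}

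Define $\cK_r$ by \eqref{K} for $0\le r\le m-t$, and put $\cK_{-1}:=\emptyset$ and $\Delta_r:=\Phi(\cK_r)-\Phi(\cK_{r-1})$. Note that $\cK_r^{(m+k)}=\nabla^k\cK_r^{(m)}$. When $r$ is given, we use the notation
$$e=t+2r,\qquad z:=m-t-r+1\ge1,\qquad N=2z+d-2 .$$
Let $r\ge1$. Passing from $\cK_{r-1}$ to $\cK_r$, we gain $\binom{e-2}r$ traces of size $t+r$ and lose $\binom{e-2}{r-1}$ traces of size $t+r-1$. Hence
\begin{equation}\label{Delta}
\Delta_r=\frac1{e-1}\binom{e-1}rD_r,\qquad D_r:=(t+r-1)\,\omega(z-1)-r\,\omega(z).
\end{equation}
Substituting the definition of $\omega$, we obtain
\begin{equation}\label{D}
D_r=\frac1z\binom N{z-1}\Bigl[p_r-\gamma Q_r\bigl(p_r+k(e-1)\bigr)\Bigr],
\end{equation}
where
$$p_r:=(t-1)z-r(d-1),\qquad Q_r:=\prod_{l=1}^k\frac{z+d-l}{z+l}.$$
The sequence $p_r$ is nonincreasing. Let $r_0$ be the largest $r$ with $1\le r\le m-t$ and $p_r>0$, and put $r_0:=0$ if there is none. The case $\gamma=0$ of \eqref{D} shows that $|\cK_r^{(m)}|$ strictly increases up to $r=r_0$ and does not increase afterwards.

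\subsection{Removing one coordinate}

Let $\cU$ be an $e$-family with $t<e\le n$. Put
$$\cG:=\{G\subset[e]: e\in G,\ G\in\cU,\ G-e\notin\cU\},\qquad\cG_j:=\{G\in\cG:|G|=m-j\}.$$
Call $\cP\subset\cG$ \emph{admissible} if there are no $G,G'\in\cP$ with $G\cup G'=[e]$ and $|G|+|G'|=e+t$. Let $\cU_\cP$ be obtained from $\cU$ by adding all sets with trace $G-e$ for $G\in\cP$, and deleting all sets with trace $G$ for $G\in\cG\setminus\cP$. Then $\cU_\cP$ depends on $[e-1]$, and
\begin{equation}\label{gain}
\Phi(\cU_\cP)-\Phi(\cU)=\sum_j\Bigl(|\cG_j\cap\cP|\,\omega(j+1)-|\cG_j\setminus\cP|\,\omega(j)\Bigr).
\end{equation}
The next lemma is the basic observation behind the generating set method \cite{AK}.

\begin{lem}\label{l6}
If $\cP$ is admissible, then $\cU_\cP$ is a $t$-intersecting up-set.
\end{lem}

\begin{proof}
The subsets of $[e-1]$ in $\cU_\cP$ are those in $\cU$ and the sets $G-e$ with $G\in\cP$. For $x\in[e-1]\setminus G$ we have $G-e+x\in\cU$, since $\cU$ is shifted. Thus $\cU_\cP$ is an up-set.

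A set $G-e$ meets each subset of $[e-1]$ in $\cU$ in at least $t$ elements, because $G$ does. Suppose that $|(G-e)\cap(G'-e)|<t$ for some $G,G'\in\cP$. Then $|G\cap G'|=t$. If some $x\in[e-1]$ were outside $G\cup G'$, then $G'-e+x\in\cU$ would meet $G$ in $t-1$ elements. So $G\cup G'=[e]$ and $|G|+|G'|=e+t$, which contradicts admissibility.
\end{proof}

\begin{lem}\label{l7}
There is an admissible $\cP$ for which either $\Phi(\cU_\cP)\ge\Phi(\cU)$, or $e=t+2r$ with $1\le r\le r_0$ and
\begin{equation}\label{loss}
\Phi(\cU_\cP)\ge\Phi(\cU)-\frac{|\cG_{z-1}|}{e-1}\,D_r .
\end{equation}
\end{lem}

\begin{proof}
Admissibility links $\cG_j$ only to $\cG_{j'}$ with $j+j'=N-d$. So we may choose $\cP$, and estimate \eqref{gain}, for each such pair separately. Put $g:=|\cG_j|$ and $g':=|\cG_{j'}|$.

\medskip\noindent\textbf{Case 1: $j\ne j'$.} We put at most one of the two classes into $\cP$. If at most one of $\omega(j),\omega(j')$ is positive, take the class with positive $\omega$, if there is one. By \eqref{om}, the pair contributes a nonnegative amount to \eqref{gain}.

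Suppose that both are positive. Then $j,j'\ge0$, $N-j\ge j'+1$ and $N-j'\ge j+1$. Thus \eqref{om} gives $\omega(j+1)\omega(j'+1)\ge\omega(j)\omega(j')$. Hence one of the two numbers
\begin{equation}\label{opt}
g\,\omega(j+1)-g'\omega(j'),\qquad g'\omega(j'+1)-g\,\omega(j)
\end{equation}
is nonnegative, and we take the corresponding class.

\medskip\noindent\textbf{Case 2: $j=j'$.} Here $e=t+2r$ with $r\ge1$, and $j=m-t-r$. If $\omega(j)\le0$, we take no set from $\cG_j$. Otherwise $r\le m-t$ and $j=z-1$. Each member of $\cG_j$ misses exactly $r$ elements of $[e-1]$. So some $x\in[e-1]$ is missed by at least $gr/(e-1)$ members. We put these into $\cP$, which is admissible. The contribution of $\cG_j$ to \eqref{gain} is at least
\begin{equation}\label{diag}
\frac g{e-1}\Bigl(r\,\omega(j+1)-(t+r-1)\,\omega(j)\Bigr)=-\frac g{e-1}D_r .
\end{equation}
Finally, if $r>r_0$, then $0<\theta(j)\le\theta(j+1)$ gives $D_r\le\theta(j)\binom Nj\,p_r/z\le0$.
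\end{proof}

\begin{prop}\label{p8}
If $t\le e\le n$ and $\cU$ is a $t$-intersecting up-set that depends on $[e]$, then
$$\Phi(\cU)\le\sum_{0\le r\le r_0,\ t+2r\le e}\max\{\Delta_r,0\}.$$
\end{prop}

\begin{proof}
We use induction on $e$. If $e=t$, then $\cU$ is empty or equal to $\cK_0$. If $e>t$, we may assume that $\cU$ is shifted. Apply the induction hypothesis to the family $\cU_\cP$ from Lemma~\ref{l7}. Since $|\cG_{z-1}|\le\binom{e-1}r$, the loss in \eqref{loss} is at most $\max\{\Delta_r,0\}$ by \eqref{Delta}.
\end{proof}

\subsection{Completing the proof}

Let $\cH$ be as in Theorem~\ref{t3}. Put $m:=n-a$ and $t:=n-2a+d$, so that $1\le t\le m$ and $d=n-2m+t$. The complements of the members of $\cH$ form a $t$-intersecting family in $\binom{[n]}m$. The up-set $\cU$ that they generate satisfies $\Phi(\cU)=|\cH|-\gamma|\partial^k\cH|$. Up to reversing the order of the ground set, complementation turns $\cK_r^{(m)}$ into $\cA_{a-d-r}$. In particular, $i_0=a-d-r_0$.

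For $0\le r\le r_0$ write $\Delta_r=\xi_r(1-\gamma\sigma_r)$, where $\xi_r:=|\cK_r^{(m)}|-|\cK_{r-1}^{(m)}|>0$ and $\sigma_r$ does not depend on $\gamma$. We claim that
\begin{equation}\label{convex}
0<\sigma_0\le\sigma_1\le\ldots\le\sigma_{r_0}.
\end{equation}
Katona's ratio $\sigma_0$ is positive, so we may assume that $r_0\ge1$, and hence $t\ge2$. By \eqref{D},
$$\sigma_r=Q_r\Bigl(1+\frac{k(t-1+2r)}{p_r}\Bigr).$$
This also holds for $r=0$, where both sides equal $\binom N{z+k-1}/\binom N{z-1}$. The second factor increases with $r$. If $k<d$, then
$$Q_r=\prod_{l=1}^k\Bigl(1+\frac{d-k-1}{z+l}\Bigr)$$
is nondecreasing in $r$, because $z$ decreases. If $k=d$, then $Q_r=z/(z+d)$ and
$$\sigma_r=\frac{t-1+r(d+1)/(z+d)}{t-1-r(d-1)/z},$$
which increases with $r$. This proves \eqref{convex}.

Now put $r:=a-d-i$ and $\gamma:=1/\sigma_r$. By \eqref{convex}, the sum in Proposition~\ref{p8} with $e=n$ equals $\Phi(\cK_r)=\Phi(\cK_{r-1})$. Therefore,
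$$|\cH|-\gamma|\partial^k\cH|\le|\cA_i|-\gamma|\partial^k\cA_i|=|\cA_{i+1}|-\gamma|\partial^k\cA_{i+1}|.$$
Both assertions of Theorem~\ref{t3} follow. \qed

\section{Proof of Theorem~\ref{t2}}\label{s4}

We keep the notation of Section~\ref{s3}, with $n+t=2m+1$. Thus $d=1$, and we put $\gamma:=1$. The parameters $t,k$ are fixed and $n$ is large. All constants, including those in the $O$-notation, depend only on $t$ and $k$.

We have $|\cB_r|=\sum_{i=m+1}^{m+k}\binom ni+\Phi(\cK_r)$. Put $\Phi^*:=\Phi(\cK_{r^*})$. By Proposition~\ref{p5}, the equality in Theorem~\ref{t2} will follow once we show that
\begin{equation}\label{goal}
|\cE|-|\nabla^k\cE|\le\Phi^*\qquad\text{for every $t$-intersecting }\cE\subset\tbinom{[n]}m .
\end{equation}
Proposition~\ref{p8} alone is not enough, because $\Delta_r$ can become positive again when $t+2r$ is close to $n$. We therefore split the coordinates into three ranges, using
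$$e_0:=4kt+1,\qquad L:=4k^2,\qquad n':=n-L .$$

\subsection{The first $e_0$ coordinates}

For $d=1$, formula \eqref{D} reads
\begin{equation}\label{D1}
D_r=\binom N{z-1}\Bigl[(t-1)(1-Q_r)-\frac{k(e-1)}z\,Q_r\Bigr].
\end{equation}
If $z<k$, then $Q_r=0$. If $z\ge k$, then
$$Q_r=\prod_{l=1}^k\Bigl(1-\frac{2l-1}{z+l}\Bigr),\qquad\frac1{Q_r}=\prod_{l=1}^k\Bigl(1+\frac{2l-1}{z+1-l}\Bigr).$$
In both cases
\begin{equation}\label{Q}
\frac{k^2}z\,Q_r\le1-Q_r\le\frac{k^2}z,
\end{equation}
and the first inequality is strict for $k\ge2$.

The condition $r\le r^*$ is equivalent to $e-1\le k(t-1)$. If $1\le r\le r^*$, then $t,k\ge2$, and \eqref{D1} and \eqref{Q} give $\Delta_r>0$. This proves the last assertion of Theorem~\ref{t2}. We also have $\Delta_0=\binom{2z-1}{z-1}-\binom{2z-1}{z+k-1}\ge0$, where $z=m-t+1$. On the other hand, \eqref{D1} and \eqref{Q} imply
\begin{equation}\label{Dup}
D_r\le\frac kz\binom N{z-1}\bigl[k(t-1)-Q_r(e-1)\bigr].
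\end{equation}
For $e\le e_0$ we have $Q_r=1-O(1/n)$. Hence $\Delta_r<0$ if $r>r^*$ and $t+2r\le e_0$. By Proposition~\ref{p8},
\begin{equation}\label{junta}
\Phi(\cJ)\le\Phi^*\quad\text{for every $t$-intersecting up-set $\cJ$ that depends on $[e_0]$.}
\end{equation}

\subsection{The middle coordinates}

In this range, removing a coordinate gains a fixed amount for every deleted $m$-set. Put $\eta:=1/(6n)$.

\begin{lem}\label{l9}
If $e_0<e\le n'$ and $\cU$ is an $e$-family, then some admissible $\cP$ satisfies
$$\Phi(\cU_\cP)\ge\Phi(\cU)+\eta\,|\cU^{(m)}\setminus\cU_\cP| .$$
\end{lem}

\begin{proof}
Put $\alpha(j):=\omega(j)+\eta\binom Nj$. We need to make the right hand side of \eqref{gain} nonnegative after the subtracted terms $\omega(j)$ are replaced by $\alpha(j)$. We follow the proof of Lemma~\ref{l7}. Now $j+j'=N-1$ and $N\ge4k^2$.

\medskip\noindent\textbf{Case 1: $j<j'$.} Since $j'\ge N/2$, we have $\omega(j'+1)\ge0$. If $\alpha(j)\le0$, we put $\cG_{j'}$ into $\cP$. So assume that $\alpha(j)>0$. Then $0\le j\le N/2-1$ and $j'\le N-1$. We have
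$$R(j)=\prod_{l=0}^{k-1}\frac{N-j-l}{j+1+l}\ge\prod_{l=0}^{k-1}\Bigl(1-\frac{4l}N\Bigr)\ge\frac12,\qquad\frac{R(j+1)}{R(j)}\le\frac{N-j-k}{N-j}\le1-\frac1n .$$
Thus $\theta(j+1)\ge\theta(j)+3\eta>0$. Moreover, $\theta(j')\ge1-\frac{N-j'}{j'+1}\ge\frac1{j'+1}\ge\eta$ and $\theta(j')\ge\theta(j)$. It follows that
$$\theta(j+1)\theta(j'+1)\ge\bigl(\theta(j)+3\eta\bigr)\theta(j')\ge\bigl(\theta(j)+\eta\bigr)\bigl(\theta(j')+\eta\bigr).$$
Since $\binom N{j+1}=\binom N{j'}$ and $\binom N{j'+1}=\binom Nj$, this means that $\omega(j+1)\omega(j'+1)\ge\alpha(j)\alpha(j')$. All four factors are positive, and we conclude as in \eqref{opt}.

\medskip\noindent\textbf{Case 2: $j=j'=z-1$.} Here $\omega(j),\omega(j+1)\ge0$. We have $z\ge2k^2$, so $Q_r\ge1/2$ by \eqref{Q}. Also $k(t-1)\le(e-1)/4$. Hence \eqref{Dup} gives $D_r\le-\frac{e-1}{4z}\binom Nj$. With the choice of $\cP$ made for \eqref{diag}, the contribution of $\cG_j$ is at least
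$$-\frac g{e-1}\Bigl(D_r+(t+r-1)\,\eta\binom Nj\Bigr)\ge g\binom Nj\Bigl(\frac1{4z}-\eta\Bigr)\ge0.\qedhere$$
\end{proof}

\subsection{The last $L$ coordinates}

Let $\cE$ be as in \eqref{goal}. We may assume that $\cE$ is shifted. Indeed, shifting the up-set generated by $\cE$ and taking its $m$-th layer preserves $|\cE|$ and does not increase $|\nabla^k\cE|$.

Let $\cU$ consist of all supersets of members of $\cE$, together with all sets $X$ such that $|X|<m$ and every $m$-set containing $X$ lies in $\cE$. This is a shifted up-set with $\Phi(\cU)=|\cE|-|\nabla^k\cE|$. It is also $t$-intersecting. To see this, take two sets of size at most $m$ with fewer than $t$ common elements. Extend them to $m$-sets, using elements outside their union for as long as possible. In the end their intersection is either unchanged or of size $2m-n=t-1$, so the original sets cannot both be in $\cU$. Thus $\cU$ is an $n$-family.

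Put $T:=[n]\setminus[n']$ and
$$\cV^-:=\{X:X\setminus T\in\cU\},\qquad\cV^+:=\{X:X\cup T\in\cU\},\qquad M:=|(\cV^+\setminus\cV^-)^{(m)}|.$$
Both $\cV^-$ and $\cV^+$ are shifted up-sets that depend on $[n']$, and $\cV^-\subset\cU\subset\cV^+$. We prove two bounds in which $M$ appears with opposite signs.

\begin{lem}\label{l10}
There are a constant $C_1$ and an $e_0$-family $\cJ$ such that
\begin{equation}\label{I}
\Phi(\cU)\le\Phi^*-\frac1{6n}|\cE\setminus\cJ|+\frac{C_1}nM .
\end{equation}
\end{lem}

\begin{proof}
Put $\cU_n:=\cU$. For $e=n,\ldots,e_0+1$, obtain an $(e-1)$-family $\cU_{e-1}$ by shifting $(\cU_e)_\cP$ inside $[e-1]$. Here $\cP$ is given by Lemma~\ref{l7} if $e>n'$ and by Lemma~\ref{l9} otherwise. Put $\cJ:=\cU_{e_0}$.

Let $e>n'$ and assume that $\cV^-\subset\cU_e\subset\cV^+$. The families $\cV^\pm$ do not depend on the coordinate $e$. So all sets whose trace is $G$ or $G-e$ with $G\in\cG$ lie in $\cV^+\setminus\cV^-$. As $\cV^\pm$ are shifted, we get $\cV^-\subset\cU_{e-1}\subset\cV^+$. In the situation of \eqref{loss} we also get $|\cG_{z-1}|\binom N{z-1}\le M$. By \eqref{D1}, $D_r\le(t-1)\binom N{z-1}$, so the step loses at most $tM/n'$. Altogether,
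$$\Phi(\cU_{n'})\ge\Phi(\cU)-\frac{LtM}{n'},\qquad|\cE\setminus\cU_{n'}|\le M .$$
By Lemma~\ref{l9} and \eqref{contr}, the quantity $\Phi(\cU_e)-\eta|\cE\setminus\cU_e|$ does not decrease as $e$ goes down from $n'$ to $e_0$. Together with \eqref{junta}, this gives \eqref{I}.
\end{proof}

\begin{lem}\label{l11}
There is a constant $C_2>0$ such that every $e_0$-family $\cJ$ satisfies
\begin{equation}\label{II}
\Phi(\cU)\le\Phi^*+\frac{C_2}n|\cE\setminus\cJ|-2^{-L-2}M .
\end{equation}
\end{lem}

\begin{proof}
Put $W:=[n]\setminus[e_0]$ and $N:=|W|$. For $S\subset[e_0]$ let $j:=m-|S|$ and
$$\cE(S):=\{X\setminus S:X\in\cE,\ X\cap[e_0]=S\}\subset\binom Wj,\qquad\rho(S):=|\cE(S)|\Big/\binom Nj .$$
Shadows of $\cE(S)$ are taken inside $W$. Since $j=N/2+O(1)$, we have $R(j)=1+O(1/n)$.

Let $\beta(S)$ be the number of sets $Y\in\binom Wj\setminus\cE(S)$ such that $Y+w\in\nabla\cE(S)$ for at least half of the elements $w\in W\setminus Y$. Choosing $Y\in\binom Wj$ and $w\in W\setminus Y$ at random, we see that $\nabla\cE(S)$ has density at least $\rho(S)+\beta(S)/\bigl(2\binom Nj\bigr)$. By the local LYM inequality, so does $\nabla^k\cE(S)$. As $R(j)\ge1/2$, we obtain $|\nabla^k\cE(S)|\ge\rho(S)\binom N{j+k}+\beta(S)/4$. Summing over $S$ gives
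\begin{equation}\label{cyl}
\Phi(\cU)\le\sum_{S\subset[e_0]}\rho(S)\,\omega(m-|S|)-\frac14\sum_{S\subset[e_0]}\beta(S).
\end{equation}

We begin with the first sum. The terms with $S\notin\cJ$ contribute at most $\frac{C_2}n|\cE\setminus\cJ|$, because $\theta(j)=O(1/n)$. For $x\in[e_0]\setminus S$, shiftedness gives $\partial\cE(S)\subset\cE(S+x)$, and hence $\rho(S+x)\ge\rho(S)$. Therefore each $\cJ_\tau:=\{X\in\cJ:\rho(X\cap[e_0])>\tau\}$ is a $t$-intersecting up-set that depends on $[e_0]$. By \eqref{junta}, the terms with $S\in\cJ$ contribute $\int_0^1\Phi(\cJ_\tau)\,d\tau\le\Phi^*$.

It remains to show that $\sum_S\beta(S)\ge2^{-L}M$. Group the $m$-sets into \emph{classes} according to their intersection with $[n']$. Call a class \emph{mixed} if it has a member in $\cE$ and a member outside $\cE$.

Every $m$-set $X\in\cV^+\setminus\cV^-$ lies in a mixed class. Indeed, $X\cup T$ contains a member of $\cE$. Replacing some of its elements in $T$ by elements of $X\setminus T$, we get a member of $\cE$ in the class of $X$. On the other hand, each $m$-set containing $X\setminus T$ arises from a member of this class by replacing elements of $T$ with smaller ones. So if the whole class were in $\cE$, we would have $X\setminus T\in\cU$, that is, $X\in\cV^-$. Since a class has at most $2^L$ members, there are at least $2^{-L}M$ mixed classes.

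A mixed class contains sets $E\in\cE$ and $X=E-y+x\notin\cE$ with $x,y\in T$. For every $w\in W\setminus(X\cup T)$, the set $E-y+w$ lies in $\cE$, is contained in $X+w$, and has the same intersection with $[e_0]$ as $X$. Such $w$ make up all but at most $L$ elements of $W\setminus X$. Hence $X\cap W$ is counted by $\beta(X\cap[e_0])$. Different classes give different sets $X$, and so \eqref{II} follows from \eqref{cyl}.
\end{proof}

Multiply \eqref{I} by $6C_2$ and add \eqref{II}. We get
$$(6C_2+1)\bigl(\Phi(\cU)-\Phi^*\bigr)\le\Bigl(\frac{6C_1C_2}n-2^{-L-2}\Bigr)M\le0$$
for large $n$. This is \eqref{goal}, and Theorem~\ref{t2} is proved. \qed

\section{Conclusion}

We have determined $f(n,t,k)$ for all parameters with $n+t$ even, and for $n\ge n_0(t,k)$ with $n+t$ odd. For smaller $n$ the odd case is not fully resolved. Proposition~\ref{p5} holds for every $n$, and together with Proposition~\ref{p8} it gives the exact value whenever no negative $\Delta_r$ precedes a positive one. For example, \eqref{D1} and \eqref{Q} show that $f(n,t,k)=|\cB_{m-t}|$ if $(t-1)(k-1)\ge n-t-1$. We do not know whether $f(n,t,k)=\max_r|\cB_r|$ always holds in the odd case.

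Theorem~\ref{t3} gives the exact minimum of the shadow when the family has the size of one of $\cA_{i_0},\ldots,\cA_{a-d}$. For intermediate sizes it gives only the best convex lower bound, and it would be interesting to find the exact minimum there.

\end{document}
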